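\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\low}{\mathbf L}
\newcommand{\pKM}{\varphi_{\mathrm{KM}}}
\newcommand{\sKM}{\psi_{\mathrm{KM}}}
\newcommand{\Pet}{\mathrm{Pet}}
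\newcommand{\norm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Conjugates of big CM cycles and linking numbers]{Green functions on the conjugates of a\\ big CM cycle and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier, Kudla and Yang evaluated automorphic Green functions on the sum of the $d+1$ Galois conjugates of a big CM cycle in a Shimura variety of signature $(2d,2)$. We evaluate them on each conjugate, and on each genus within a conjugate, for all $d\ge 1$, all even lattices and all harmonic weak Maass forms. Logarithms of rational numbers are replaced by logarithms of elements of the totally real field, or of its quadratic extensions. These elements are given by finite products, with no ambiguity by units: the exponents of the fundamental units are linking numbers in an auxiliary locally symmetric space. On a single conjugate, the central derivative of the Rankin-Selberg type convolution is replaced by a partial derivative of a convolution in $d+1$ variables.
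\end{abstract}

\maketitle

\section{\bf Introduction}\label{sect1}

The theorem of Gross and Zagier on singular moduli \cite{GZ} computes the norm to $\Q$ of a difference of two CM values of the modular invariant. Its generalizations to orthogonal Shimura varieties also concern cycles defined over $\Q$. They are due to Schofer \cite{Scho} and Bruinier and Yang \cite{BY2} for small CM cycles, and to Bruinier and Yang \cite{BY1} and Bruinier, Kudla and Yang \cite{BKY} for big ones. The formula of \cite{BKY} is the archimedean input in the proof of the averaged Colmez conjecture given in \cite{AGHM}.

A big CM cycle is naturally defined over a totally real field $F$, however, and the formula of \cite{BKY} sees only the sum of its conjugates. The value of a Borcherds function on one conjugate is essentially an element of $F$. Because of the units, it is determined neither by its norm nor by its prime factorization. When the CM field is biquadratic, Bruinier, Li and Yang \cite{BLY} treated a single conjugate, even for higher Green functions, and found the factorization. M.~Zhang \cite{Zh} obtained twisted CM value formulas for non-Galois quartic fields. Both papers use the Doi-Naganuma lift, so that $F$ must be quadratic, and fields of higher degree are left open in \cite[Section 1]{BLY}.

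In this paper we find the value itself, for $F$ of any degree. In Section \ref{sect2} we reduce the problem to finding a preimage of a theta function under the lowering operator. In Sections \ref{sect3} and \ref{sect4} we write this theta function as an integral over a flat in another symmetric space. The linking numbers are defined in Section \ref{sect5}, and the main formulas are proved in Section \ref{sect6}. Section \ref{sect7} supplies an additional argument needed for surfaces.

To state the results, let $F$ have degree $n=d+1\ge 2$ and real embeddings $\sigma_0,\dots,\sigma_d$. Let $W$ be a binary quadratic space over $F$ which is negative definite at $\sigma_0$ and positive definite at the other real places. Let $E/F$ be the associated CM extension, $\chi$ its quadratic character, and $\Lambda(s,\chi)$ the complete $L$-function. The space $V=\Res_{F/\Q}W$ with the trace form has signature $(2d,2)$. Fix an even lattice $L\subset V$ and a compact open subgroup $K\subset\GSpin(V)(\hat\Q)$ which preserves $L$ and acts trivially on $L'/L$. Then $W$ defines a big CM cycle $Z_0$ on the Shimura variety $X_K$, with conjugates $Z_0,\dots,Z_d$.

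Let $f\in H_{1-d,\bar\rho_L}$ be a harmonic weak Maass form whose holomorphic part has coefficients $c^+(m,\mu)$, and let $\Phi(\cdot,f)$ be its automorphic Green function. The main theorem of \cite{BKY} states that
\begin{equation}\label{eq:BKY}
\sum_{j=0}^d\frac{\Phi(Z_j,f)}{\deg Z_j}
=\frac1{\Lambda(0,\chi)}\Big(\sum_{m\ge0,\ \mu}c^+(-m,\mu)\,a(m,\mu)-\LL'(0,\xi(f),L)\Big).
\end{equation}
Here $\LL(s,g,L)$ is the Petersson product of a cusp form $g$ with the diagonal restriction of the normalized incoherent Hilbert Eisenstein series of weight one. The $a(m,\mu)$ are the coefficients of the holomorphic part of the central derivative of this restriction.

Let $U$ be the group of totally positive units of $F$, with basis $u_1,\dots,u_d$. It acts on $A=(F\otimes\R)_+$ through multiplication by squares. Choose a fundamental domain $\Pi$ which is the cone over a parallelepiped in logarithmic coordinates, and write $\partial\Pi=\sum_k(u_k-1)B_k$. We view $A$ inside the cone $\PP$ of positive definite self-adjoint endomorphisms of $F\otimes\R$. A pair $(a,b)\in F^2$ with $\tr(ab)>0$ defines a submanifold
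\[
D_{(a,b)}=\{h\in\PP:\ hb=a\}
\]
of codimension $n$. In \eqref{eq:phia} we attach to $L$ explicit $\Q$-valued Schwartz functions $\phi_\mu^\fa$ on $\hat F^2$, where $\fa$ runs over representatives of the narrow ideal classes. It turns out that each face $B_k$ bounds in $\PP$ modulo an arithmetic subgroup of $\SL_n(\Q)$ (and modulo a cusp, if $d=1$). Intersecting a bounding chain with the cycle $\sum_\fa\sum_{\tr(ab)=m}\phi_\mu^\fa(a,b)D_{(a,b)}$ gives a linking number $\ell_k(m,\mu)\in\Q$. For $m>0$ define the finite product
\begin{equation}\label{eq:alpha-intro}
\alpha(m,\mu)=\prod_{k=1}^d u_k^{2\ell_k(m,\mu)}\ \prod_\fa
\prod_{\substack{\tr(ab)=m\\ a/b\in\Pi}}
\Big(\norm(\fa)^{2/n}\,\frac ab\Big)^{-\sgn(\norm b)\,\phi_\mu^\fa(a,b)}\ \in F^\times\otimes\Q .
\end{equation}
For $m=0$ and $\mu\neq0$, the element $\alpha(0,\mu)$ is a finite product of rational powers of such expressions, see \eqref{eq:alpha0}.

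\begin{theorem}\label{theo1.1}
There are real constants $\kappa_0,\dots,\kappa_d$, and for each $g\in S_{d+1,\rho_L}$ an entire function $\LL(s_0,\dots,s_d;g)$, defined in \eqref{eq:Lmulti}, with the following properties.

\textup{(1)} For every $f\in H_{1-d,\bar\rho_L}$ and every $j$,
\[
\frac{\Phi(Z_j,f)}{\deg Z_j}
=\sum_{\substack{m\ge0,\ \mu\\ (m,\mu)\ne(0,0)}}c^+(-m,\mu)\log|\sigma_j\alpha(m,\mu)|
+c^+(0,0)\,\kappa_j-\frac{\partial\LL}{\partial s_j}(0,\dots,0;\xi(f)).
\]

\textup{(2)} The function $\LL(s,\dots,s;g)$ is the product of $\LL(s,g,L)/\Lambda(0,\chi)$ and an entire function which is independent of $g$ and equals $1$ at $s=0$. The sum over $j$ of the formulas in \textup{(1)} is \eqref{eq:BKY}, term by term.
\end{theorem}

The cycle $Z_j$ can be divided further. The group $E^1\bs\hat E^1=\SO(W)(F)\bs\SO(W)(\hat F)$ parametrizes the values of $\Phi(\cdot,f)$ on $Z_j$. For a character $\nu$ of this group, let $\Phi_j(f,\nu)$ be the average of these values against $\nu$. Theorem \ref{theo1.1} is the case $\nu=1$. Suppose that $\nu$ has order two. Then there is a unique quadratic field extension $E'/F$, split at $\sigma_j$, such that $\nu(e/\bar e)=\chi_{E'/F}(\norm_{E/F}e)$. Fix an extension of $\sigma_j$ to $E'$.

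\begin{theorem}\label{theo1.2}
Let $\nu$ have order two. For every $f\in H_{1-d,\bar\rho_L}$,
\[
\Phi_j(f,\nu)=\sum_{m>-1/12,\ \mu}c^+(-m,\mu)\log|\sigma_j\alpha_{j,\nu}(m,\mu)|-\langle G_{j,\nu},\xi(f)\rangle_{\Pet}.
\]
Here the $\alpha_{j,\nu}(m,\mu)\in E'^\times\otimes\Q$ are the finite products, and $G_{j,\nu}$ is the theta integral of weight $d+1$, defined in \eqref{eq:twisted}.
\end{theorem}

Call \emph{genera} the subsets of $Z_j$ cut out by the characters $\nu$ with $\nu^2=1$ which are trivial on the level subgroup. By Fourier inversion, the two theorems give the average of $\Phi(\cdot,f)$ over every genus. For weakly holomorphic $f$ one has $\xi(f)=0$, and we obtain the following.

\begin{corollary}\label{cor1.3}
Let $f$ be weakly holomorphic, with $c^+(m,\mu)\in\Z$ for $m\le0$ and $c^+(0,0)=0$. Let $\Psi$ be its Borcherds lift, normalized by $\Phi(\cdot,f)=-\log|\Psi|^2$. Then for every $j$ the geometric mean of $|\Psi|^{-2}$ over $Z_j$ is
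\[
\Big|\sigma_j\Big(\prod_{m,\mu}\alpha(m,\mu)^{c^+(-m,\mu)}\Big)\Big| .
\]
\end{corollary}

We do not obtain the value at an individual point, unless the genus characters separate the points. A formula of the above kind, involving only quadratic extensions of $F$, cannot hold there in general, see Remark \ref{rem:sharp}. The constant $\kappa_j$ is defined as the constant term of an explicit integral, and we do not evaluate it further. The bounding chains do not depend on $m$ or $f$. Their existence comes from a vanishing theorem, and we write them down only for $d=1$ and $\nu=1$.

The proof combines several known ideas. The use of Stokes' theorem on the modular curve goes back to \cite{Ku}, \cite{Scho} and \cite{BY2}. Integrating a theta kernel against a logarithm over a fundamental domain for the units is an idea of Charollois and Li \cite{CL}, and it is central in \cite{BLY}; in both papers the unit group has rank one. Diagonal restrictions of Hilbert Eisenstein series were expressed as toric periods by Darmon, Pozzi and Vonk \cite{DPV}, Bergeron, Charollois and Garc\'ia \cite{BCG}, and Branchereau \cite{Bra2}, \cite{Bra3}. Integrals of Kudla-Millson forms over chains were related to linking numbers by Funke and Millson \cite{FM} and Christensen \cite{Ch}. The new point is the following. The logarithm produces error terms supported on tori of dimension one less than the real rank. Such tori bound, by the vanishing theorems of Li and Sun \cite{LS} and Bader and Sauer \cite{BS}, and the bounding chains supply exactly the missing units.

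\section{\bf The CM cycles and their theta functions}\label{sect2}

We use the conventions of \cite[Sections 2--4]{BKY}. Write $v=\operatorname{Im}\tau$ and $q=e(\tau)$, and let $\low=-2iv^2\,\partial/\partial\bar\tau$ be the lowering operator. Let $\psi$ be the standard character of $\Q\bs\A$, and put $\psi_F=\psi\circ\tr$. For a binary quadratic space over $F$, we denote by $\omega$ the Weil representation of $\SL_2(\hat F)$ on the Schwartz functions on its finite adelic points. It restricts to the Weil representation of $\SL_2(\hat\Q)$ for the trace form. A Schwartz function is called \emph{rational} if its values are rational. If $\iota\in\Aut(\C)$ acts on the roots of unity through $c\in\hat\Z^\times$, then
\begin{equation}\label{eq:galois}
\iota\circ\omega(g)\circ\iota^{-1}
=\omega\left(\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)g\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)^{-1}\right),
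\end{equation}
since both sides give the Weil representation for the character $\psi_F(c\,\cdot)$.

Consider a family of functions $G(\tau;\ph)$ which is linear in $\ph$, where $\ph$ runs over an $\SL_2(\Z)$-stable space of Schwartz functions. We say that it has \emph{weight} $k$ if
\[
G(\gamma\tau;\omega(\gamma)\ph)=(\gamma_{21}\tau+\gamma_{22})^kG(\tau;\ph),\qquad\gamma\in\SL_2(\Z).
\]
The space $S_L$ is spanned by the characteristic functions $\ph_\mu$ of the cosets $\mu+\hat L$, $\mu\in L'/L$. For a family $G$ on $S_L$ put $\langle f,G\rangle=\sum_\mu f_\mu(\tau)G(\tau;\ph_\mu)$. If $G$ has weight $d+1$ and $g\in S_{d+1,\rho_L}$, put
\[
\langle G,g\rangle_\Pet=\lim_{T\to\infty}\int_{\mathcal F_T}\langle\bar g,G\rangle\,v^{d+1}\,d\mu(\tau),
\]
where $\mathcal F_T$ is the standard fundamental domain truncated at height $T$.

Let $W(j)$ be the binary space over $F$ which is isometric to $W$ at all finite places, negative definite at $\sigma_j$, and positive definite at the other real places. We identify $\hat W(j)$ with $\hat W$. Our $Z_j$ is the cycle $Z(T(j),z_0^\pm(j),g_j)$ of \cite[Section 2]{BKY}. By \cite[Section 4]{BKY}, the values of the Siegel theta function of $L$ at its points are
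\[
\theta_j(\tau,h;\ph)=v\sum_{x\in W(j)}\ph(h^{-1}x)\,e^{4\pi v\,\sigma_jQ(x)}\,q^{\tr Q(x)},\qquad h\in E^1\bs\hat E^1 .
\]
The corresponding value of $\Phi(\cdot,f)$ is the regularized integral of $\langle f,\theta_j(\tau,h)\rangle$. Give $E^1\bs\hat E^1$ total mass one. For a character $\nu$ with $\nu^2=1$, put
\[
\theta_{j,\nu}(\tau;\ph)=\int\theta_j(\tau,h;\ph)\,\nu(h)\,dh,\qquad
\Phi_j(f,\nu)=\int^{\mathrm{reg}}_{\mathcal F}\langle f,\theta_{j,\nu}\rangle\,d\mu(\tau).
\]
Thus $\Phi_j(f,1)=\Phi(Z_j,f)/\deg Z_j$. Let $F_j$ be the set of $t\in F$ which are negative at $\sigma_j$ and positive at the other real places. Let $\delta_\nu$ be $1$ if $\nu=1$ and $0$ otherwise. The family $\theta_{j,\nu}$ has weight $d-1$, and
\begin{equation}\label{eq:theta}
\theta_{j,\nu}(\tau;\ph)=\delta_\nu\,\ph(0)\,v+v\sum_{t\in F_j}r_{j,\nu}(t,\ph)\,e^{4\pi v\sigma_j(t)}\,q^{\tr t}.
\end{equation}
The averaged representation numbers $r_{j,\nu}(t,\ph_\mu)$ are rational.

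The next lemma is the usual application of Stokes' theorem, in the form in which we need it.

\begin{lemma}\label{lem:stokes}
Let $G$ be a smooth family of weight $d+1$ on $S_L$ such that $\low G=\theta_{j,\nu}$ and $G=O(e^{Cv})$ for some $C$. Write $G(\tau;\ph_\mu)=\sum_m b(m,\mu,v)\,q^m$. Then the limits
\[
b(0,0)=\lim_{v\to\infty}\big(b(0,0,v)-\delta_\nu\log v\big),\qquad
b(m,\mu)=\lim_{v\to\infty}b(m,\mu,v)\quad\text{for }(m,\mu)\ne(0,0)
\]
exist, they vanish for $m\ll0$, and
\[
\Phi_j(f,\nu)=\sum_{m,\mu}c^+(-m,\mu)\,b(m,\mu)-\langle G,\xi(f)\rangle_\Pet .
\]
\end{lemma}

\begin{proof}
The coefficient of $q^m$ in $\low G$ is $v^2\partial_vb(m,\mu,v)$, so the limits exist by \eqref{eq:theta}. They vanish for $-2\pi m>C$ by the growth condition. Again by \eqref{eq:theta}, the constant Fourier coefficient of $\langle f,\theta_{j,\nu}\rangle$ is $\delta_\nu c^+(0,0)v$, up to an exponentially small error. Hence
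\[
\Phi_j(f,\nu)=\lim_{T\to\infty}\Big(\int_{\mathcal F_T}\langle f,\low G\rangle\,d\mu-\delta_\nu c^+(0,0)\log T\Big).
\]
We have $d(\langle f,G\rangle d\tau)=-\low\langle f,G\rangle\,d\mu$ and $\low f=v^{d+1}\overline{\xi(f)}$. Therefore
\[
\int_{\mathcal F_T}\langle f,\low G\rangle\,d\mu=\int_{iT}^{iT+1}\langle f,G\rangle\,d\tau-\int_{\mathcal F_T}\langle\overline{\xi(f)},G\rangle\,v^{d+1}d\mu .
\]
Up to an error $O(e^{-(C+1)v})$, the form $f$ is a finite sum of Fourier modes. So we may pass to the limit mode by mode in the first integral on the right. The modes of the non-holomorphic part of $f$ carry an incomplete gamma factor and contribute zero. The others give the asserted sum and the term $\delta_\nu c^+(0,0)\log T$.
\end{proof}

\section{\bf Special cycles and Kudla-Millson forms}\label{sect3}

\subsection{The theta forms}
Let $V'$ be a rational quadratic space of even dimension and signature $(p,r)$. Let $D$ be the space of negative $r$-planes $z\subset V'(\R)$, and orient its tautological bundle. A vector $x\in V'(\R)$ defines a section $s_x(z)=x_z$ by orthogonal projection. Its zero set $D_x=\{z:z\perp x\}$ is a co-oriented submanifold of codimension $r$ if $Q(x)>0$. It is empty if $x\ne0$ and $Q(x)\le0$. Put $R(x,z)=-(x_z,x_z)$.

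Let $\mathcal U$ be the Thom form of Mathai and Quillen \cite{MQ}, scaled so that its Gaussian factor pulls back to $e^{-2\pi R(x,z)}$. With $X$ the radial vector field of the bundle, put
\[
\pKM(x)=s_x^*\,\mathcal U,\qquad\sKM(x)=\tfrac12\,s_x^*(\iota_X\mathcal U).
\]
These forms have degrees $r$ and $r-1$. They are equivariant under the orthogonal group, up to its action on the orientation. Up to constants and the factor $e^{-2\pi Q(x)}$, they are the Schwartz forms of Kudla and Millson; see \cite{KM}, \cite[Section 4]{BF} and \cite{Bra1}. For $\phi\in S(\hat V')$ define
\[
\Theta(\tau;\phi)=\sum_{x\in V'}\phi(x)\,\pKM(\sqrt v\,x)\,q^{Q(x)},\qquad
\Xi(\tau;\phi)=v\sum_{x\in V'}\phi(x)\,\sKM(\sqrt v\,x)\,q^{Q(x)} .
\]
We use the following standard properties. A chain always means a finite rational combination of smooth simplices.

\smallskip
(a) The families $\Theta$ and $\Xi$ have weights $\frac{p+r}2$ and $\frac{p+r}2-2$, and $\low\Theta=d\,\Xi$. Indeed, in coordinates adapted to $z^\perp\oplus z$, the coefficients of the two Schwartz forms are Hermite functions of bidegrees $(r,0)$ and $(r-1,1)$. This gives the weights. The differential equation is Cartan's formula $v\partial_v\pKM(\sqrt vx)=d\sKM(\sqrt vx)$.

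(b) If $C$ is an $r$-chain whose boundary avoids $D_x$, then $\int_C\pKM(\sqrt vx)$ tends to the intersection number $C\cdot D_x$ as $v\to\infty$.

(c) For an orthogonal sum of real spaces of signatures $(p_1,r_1)$ and $(p_2,r_2)$, the restrictions to the product of the two symmetric spaces are
\[
\pKM=\pKM^1\wedge\pKM^2,\qquad\sKM=\sKM^1\wedge\pKM^2+(-1)^{r_1}\pKM^1\wedge\sKM^2 .
\]
For a positive definite space, $\pKM=1$ and $\sKM=0$. For the plane with $Q(a,b)=ab$ we have $D=\R_+$, the set $D_{(a,b)}$ is given by $yb=a$, and
\begin{equation}\label{eq:rankone}
\begin{split}
\pKM(a,b)&=\tfrac12\big(b\sqrt y+a/\sqrt y\big)\,e^{-\pi(b\sqrt y-a/\sqrt y)^2}\,\frac{dy}y,\\
\sKM(a,b)&=\tfrac12\big(b\sqrt y-a/\sqrt y\big)\,e^{-\pi(b\sqrt y-a/\sqrt y)^2}.
\end{split}
\end{equation}
Taking $b\sqrt y\mp a/\sqrt y$ as a new variable, one finds
\begin{equation}\label{eq:rankone-int}
\int_0^\infty\pKM(a,b)=\frac{\sgn b+\sgn a}2,\qquad
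\int_0^\infty\sKM(a,b)\,\frac{dy}y=\frac{\sgn b-\sgn a}2\,e^{4\pi ab}.
\end{equation}

\subsection{Auxiliary planes}\label{sect:planes}
Let $E'$ be a quadratic \'etale $F$-algebra with involution $x\mapsto x'$. An \emph{auxiliary plane} is a space $W'=(E',Q')$, with $Q'(x)=\varrho\,xx'$ and $\varrho\in F^\times$, which is split or positive definite at every real place. Let $I$ be the set of indices of the split places, and assume that $r=|I|\ge1$. We apply the above to $V'=\Res_{F/\Q}W'$, which has signature $(2n-r,r)$. Then $\Theta$ has weight $n=d+1$.

For $i\in I$ extend $\sigma_i$ to $E'$, and put
\[
a_i=|\sigma_i\varrho|^{1/2}\sigma_i(x),\qquad b_i=\sgn(\sigma_i\varrho)\,|\sigma_i\varrho|^{1/2}\sigma_i(x'),
\]
so that $\sigma_iQ'(x)=a_ib_i$. The decomposition of $V'(\R)$ according to the places of $F$ defines a flat $A=\R_+^I\subset D$, with coordinates $y_i$, oriented as in (c). For $Q'(x)\ne0$ put
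\[
y(x)=(a_i/b_i)_{i\in I},\qquad\eps(x)=\prod_{i\in I}\sgn(b_i).
\]
Then $D_x$ meets $A$ exactly when $Q'(x)$ is totally positive. In that case it meets $A$ only at $y(x)$, with sign $\eps(x)$.

Let $U$ be a torsion free subgroup of finite index in the group of units of $E'$ of relative norm one, such that $\sigma_i(U)\subset\R_+$ for $i\in I$. It acts freely on $A$, by $y_i\mapsto\sigma_i(u)^2y_i$. There are two cases.

In the \emph{field case}, $E'$ is a field. Then $U$ has rank $r$ and $U\bs A$ is compact.

In the \emph{split case}, $W'=F^2$ with $Q'(a,b)=ab$, and $r=n$. We take $a_i=\sigma_i(a)$ and $b_i=\sigma_i(b)$. We identify the elements of norm one with $F^\times$, so that $x/x'=a/b$, and we take for $U$ the group of all totally positive units. It has rank $d$. The cone $\PP$ of the introduction embeds in $D$ by $h\mapsto\{(hb,-b):b\in F\otimes\R\}$, and $D_{(a,b)}\cap\PP$ is given by $hb=a$. The group $\GL_\Q(F)\cong\GL_n(\Q)$ acts by $(a,b)\mapsto(\gamma a,{}^t\gamma^{-1}b)$ and $h\mapsto\gamma h\,{}^t\gamma$. We have $A\subset\PP=\PP^1\times\R_+$, where $\PP^1=\{\det h=1\}$ is the symmetric space of $\SL_n(\R)$. A \emph{conical chain} is the product of a chain in $\PP^1$ with $\R_+$. The \emph{axes} are the sets $a=0$ and $b=0$.

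In the split case we have to control the direction $\R_+$. For $y\in\hat F^\times$ put
\[
([y]\phi)(a,b)=\phi(ya,y^{-1}b),\qquad P=([2]-2^n)([2]-2^{-n}).
\]
Call $\phi$ \emph{admissible} if it lies in the image of $P$. This property is stable under the Weil representation.

\begin{lemma}\label{lem:decay}
Let $\phi$ be admissible, and let $M>0$. For $h$ in a compact subset of $\PP^1$, $\lambda>0$ and $v\ge\frac12$, the forms $\Theta(\tau;\phi)$ and $\Xi(\tau;\phi)$ are $O(v^C\min(\lambda,\lambda^{-1})^M)$ at the point $\lambda h$, for some $C$ depending on $M$.
\end{lemma}

\begin{proof}
Writing $h[b]=\tr(b\cdot hb)$, we have
\begin{equation}\label{eq:R}
2R((a,b),\lambda h)=\lambda^{-1}h^{-1}[a]+\lambda h[b]-2\tr(ab).
\end{equation}
The operator $[2]$ multiplies $\int\phi(a,0)\,da$ by $2^n$ and $\int\phi(0,b)\,db$ by $2^{-n}$. So both integrals vanish for admissible $\phi$. Let $\lambda\ge1$. The sum of the terms with $b\ne0$ is bounded by a polynomial in $\lambda$ and $v$ times $e^{-c\lambda v}$, with $c>0$. To the terms with $b=0$ we apply Poisson summation in $a$. The zero frequency vanishes, and the others are bounded by a polynomial times $e^{-c\lambda/v}$. The case $\lambda\le1$ is symmetric.
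\end{proof}

Thus, for admissible $\phi$, we may integrate over conical chains and apply Stokes' theorem to them, also in the presence of factors $\log y_i$ or $y_i^s$.

\begin{lemma}\label{lem:limit}
Let $m\in\Q$. Let $C$ be an $r$-chain in $D$, where $V'$ is arbitrary, and assume $\phi(0)=0$ if $m=0$. Alternatively, in the split case, let $C$ be a conical $n$-chain and $\phi$ admissible, and assume that $\phi$ vanishes on the axes if $m=0$. Suppose that $\partial C$ avoids $D_x$ whenever $\phi(x)\ne0$ and $Q(x)=m$. Then, as $v\to\infty$, the coefficient of $q^m$ in $\int_C\Theta(\tau;\phi)$ tends to the finite sum
\[
\sum_{Q(x)=m}\phi(x)\,(C\cdot D_x),
\]
which is zero for $m\le0$. If $C$ lies in $A$, the same holds for $\int_C\log y_j\cdot\Theta(\tau;\phi)$, with each term multiplied by $\log y_j(x)$.
\end{lemma}

\begin{proof}
On a compact set we have $R(x,z)\ge c|x|^2$ for all but finitely many of the vectors which occur. In the conical case only vectors with $a,b\ne0$ occur. By \eqref{eq:R}, all but finitely many of them contribute $O(e^{-cv|a||b|})$, and for each of the others only a compact part of $C$ matters in the limit. So in both cases we may take the limit term by term and use (b).

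For the last assertion, \eqref{eq:rankone} shows that $\pKM(\sqrt vx)|_A$ is $\eps(x)$ times a probability measure which concentrates at $y(x)$ if $Q'(x)$ is totally positive, and that it is exponentially small otherwise.
\end{proof}

For $j\in I$ and a $U$-invariant $\phi$, admissible in the split case, define the toric integral
\[
\TT_j(\tau;\phi)=\int_{U\bs A}d\log y_j\wedge\Xi(\tau;\phi).
\]
It has weight $d-1$. By (c), the integrand involves $\sKM$ at the place $j$ and $\pKM$ at the other places in $I$. Unfolding and using \eqref{eq:rankone-int}, we obtain
\begin{equation}\label{eq:toric}
\TT_j(\tau;\phi)=c_j(\phi)\,v+v\sum_{t\in F_j}r'(t,\phi)\,e^{4\pi v\sigma_j(t)}q^{\tr t},\qquad
r'(t,\phi)=\sum_{\substack{x\in U\bs W'\\Q'(x)=t}}\eps(x)\phi(x).
\end{equation}
The vector $x=0$ contributes nothing on $A$, so $c_j(\phi)=0$ in the field case. In the split case the term $c_j(\phi)v$ comes from the two axes. Their contributions to the integrand are $v$ times functions of $y/v$ and of $yv$, so $c_j(\phi)$ is a constant.

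\section{\bf CM values of Siegel theta functions and toric integrals}\label{sect4}

The expansions \eqref{eq:theta} and \eqref{eq:toric} have the same shape. In this section we match them, compatibly with the action of $\SL_2(\Z)$.

\subsection{The trivial character}
Here we use the split plane. Choose a finite set of rational primes, containing $2$, outside of which $E/\Q$ is unramified and $L$ is self-dual and $\OO_E$-stable. Let $S$ be the set of primes of $F$ above it.

For $\ph\in S_L$ we define $\ph^\sharp\in S(\hat F^2)$ as follows. It is supported on the pairs $(b,w)\in\hat\OO_F^2$ which are primitive at the primes of $S$. For such a pair,
\[
\ph^\sharp(b,w)=(\omega(k)\ph)(0),
\]
where $k\in\SL_2(\hat\OO_F)$ is any matrix whose bottom row agrees with $(b,w)$ at $S$. With a constant $C_0\ne0$ to be fixed below, put
\begin{equation}\label{eq:natural}
\ph^\natural(a,b)=C_0\int_{\hat F}\ph^\sharp(b,w)\,\psi_F(-aw)\,dw,\qquad\operatorname{vol}(\hat\OO_F)=1 .
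\end{equation}
The partial Fourier transform carries the linear action of $\SL_2$ to the Weil representation of the split plane. So $\ph\mapsto\ph^\natural$ is $\SL_2(\Z)$-equivariant. For $y\in\hat\OO_F^\times$ we have $\ph^\sharp(yb,yw)=\chi(y)\ph^\sharp(b,w)$, hence $[y]\ph^\natural=\chi(y)\ph^\natural$. In particular $\ph^\natural$ is $U$-invariant. Let $y_\fa$ run over representatives of $\hat F^\times/F_+^\times\hat\OO_F^\times$, where $\fa$ is the ideal of $y_\fa$, and put
\begin{equation}\label{eq:phia}
\phi_\mu^\fa=\chi(y_\fa)\,P\,[y_\fa]\,\ph_\mu^\natural .
\end{equation}
These functions are admissible and $U$-invariant.

Let $E(\tau,s,\ph,\mathbf 1)$ and $E(\tau,s,\ph,\mathbf 1(j))$ denote the diagonal restrictions of the incoherent and the coherent Eisenstein series of \cite[Section 4]{BKY}. If $\Phi_\ph(s)$ is the standard section attached to $\ph$, and $z_i=\sigma_i(\gamma_{21})\tau+\sigma_i(\gamma_{22})$, then
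\[
E(\tau,s,\ph,\mathbf 1)=\sum_{\gamma\in B(F)\bs\SL_2(F)}\Phi_\ph(\gamma,s)\prod_{i=0}^d\frac{v^{s/2}}{z_i\,|z_i|^s}.
\]
The series for $\mathbf 1(j)$ is obtained by replacing $1/z_j$ with $v/\bar z_j$. By incoherence and the Siegel-Weil formula,
\begin{equation}\label{eq:SW}
E(\tau,0,\ph,\mathbf 1)=0,\qquad E(\tau,0,\ph,\mathbf 1(j))=2\,\theta_{j,1}(\tau;\ph).
\end{equation}
Let $c(s)$ be the constant multiple of
\[
(2^{-ns}-2^n)(2^{-ns}-2^{-n})\,\pi^{-ns/2}\,\Gamma(1+\tfrac s2)^n\,L^S(s+1,\chi)
\]
with $c(0)=1$. It is the product of $\Lambda(s+1,\chi)/\Lambda(0,\chi)$ and an entire function equal to $1$ at $s=0$.

\begin{proposition}\label{prop:split}
Put $Y=\prod_iy_i$. There is a unique $C_0$ such that, for all $\mu$ and $j$,
\begin{align}
\sum_\fa\norm(\fa)^s\int_{U\bs A}Y^{s/2}\,\Theta(\tau;\phi_\mu^\fa)&=-\tfrac12\,c(s)\,E(\tau,s,\ph_\mu,\mathbf 1),\label{eq:eis1}\\
\sum_\fa\norm(\fa)^s\int_{U\bs A}Y^{s/2}\,d\log y_j\wedge\Xi(\tau;\phi_\mu^\fa)&=\tfrac12\,c(s)\,E(\tau,s,\ph_\mu,\mathbf 1(j)).\label{eq:eis2}
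\end{align}
In particular, $\sum_\fa\TT_j(\tau;\phi_\mu^\fa)=\theta_{j,1}(\tau;\ph_\mu)$. For this $C_0$ the functions $\ph_\mu^\natural$ and $\phi_\mu^\fa$ are rational.
\end{proposition}

\begin{proof}
The left hand sides are entire by Lemma \ref{lem:decay}, so we may assume $\operatorname{Re}s>1$. The operator $[2]$ amounts to replacing $y$ by $4y$. Hence $P$ multiplies both integrals by $(2^{-ns}-2^n)(2^{-ns}-2^{-n})$.

Now apply Poisson summation in $a$. At the finite places, $[y_\fa]\ph^\natural$ becomes $\norm(\fa)\,\ph^\sharp(y_\fa^{-1}b,y_\fa^{-1}w)$, times a nonzero constant multiple of $C_0$. At a real place, with $z=b\tau+w$, the formulas \eqref{eq:rankone} give
\begin{align*}
\int_\R\pKM(\sqrt va,\sqrt vb)\,e(ab\tau+aw)\,da&=\frac{iy}{2v}\,\bar z\,e^{-\pi y|z|^2/v}\,\frac{dy}y,\\
v\int_\R\sKM(\sqrt va,\sqrt vb)\,e(ab\tau+aw)\,da&=-\frac{iy}{2}\,z\,e^{-\pi y|z|^2/v}.
\end{align*}
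Both vanish for $z=0$. Their Mellin transforms against $y^{s/2}$ are $\frac i2\pi^{-1-s/2}\Gamma(1+\frac s2)v^{s/2}|z|^{-s}$ times $1/z$ and $-v/\bar z$, respectively. After unfolding the action of $U$ and removing the factors just found, the left hand side of \eqref{eq:eis1} becomes
\[
\sum_\fa\chi(y_\fa)\norm(\fa)^{s+1}\sum_{0\ne(b,w)\in U\bs F^2}\ph_\mu^\sharp(y_\fa^{-1}b,y_\fa^{-1}w)\prod_i\frac{v^{s/2}}{z_i|z_i|^s}.
\]
By the definition of $\ph^\sharp$,
\[
\int_{\hat F^\times}\ph^\sharp((0,y)g)\,\chi(y)|y|^{s+1}d^\times y=L^S(s+1,\chi)\,\Phi_\ph(g,s),\qquad\operatorname{vol}(\hat\OO_F^\times)=1.
\]
Decomposing $\hat F^\times$ into the cosets $F_+^\times y_\fa^{-1}\hat\OO_F^\times$, we see that the last sum is $2^nL^S(s+1,\chi)E(\tau,s,\ph_\mu,\mathbf 1)$. This proves \eqref{eq:eis1} for a unique $C_0$. The same computation, with $-v/\bar z_j$ in place of $1/z_j$, proves \eqref{eq:eis2}.

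Let $\iota$ and $c$ be as in \eqref{eq:galois}. Then $\iota(\ph_\mu^\sharp(b,w))=\ph_\mu^\sharp(b/c,w)$, and so $\iota$ multiplies the integral in \eqref{eq:natural} by $\chi(c)$. Hence the values of all the $\ph_\mu^\natural$ are rational multiples of one nonzero number. By \eqref{eq:theta} and \eqref{eq:toric} we have $\sum_\fa r'(t,\phi_0^\fa)=r_{j,1}(t,\ph_0)$, and this is a nonzero rational number for some $t$. So the number in question is rational.
\end{proof}

The following lemma will be used only for the constant terms.

\begin{lemma}\label{lem:axes}
Let $\mu\ne0$. There is a rational, admissible, $U$-invariant function $\phi_\mu^\circ$ which vanishes on the axes and satisfies $\TT_j(\tau;\phi_\mu^\circ)=\theta_{j,1}(\tau;\ph_\mu)$ for all $j$.
\end{lemma}

\begin{proof}
Since $\ph_\mu(0)=0$, we have $\ph_\mu^\sharp(0,w)=0$, and hence $\ph_\mu^\natural(a,0)=0$. Put $\beta(b)=\ph_\mu^\natural(0,b)$. The axis $a=0$ contributes to the left hand side of \eqref{eq:eis2} the Tate integral $\int_{\hat F^\times}\beta(y)\chi(y)|y|^sd^\times y$, multiplied by $v^{1-ns/2}$ and by a factor which is holomorphic and nonzero at $s=0$. By \eqref{eq:theta} and \eqref{eq:toric}, this contribution vanishes at $s=0$.

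As $L(0,\chi)\ne0$, the Tate integral at $s=0$ is a nonzero $\chi$-eigendistribution on $\hat F$. Such a distribution is unique up to a scalar \cite{We}. Therefore $\beta$ is a finite sum
\[
\beta=\sum_i\big([y_i]-\chi(y_i)\big)\beta_i,\qquad y_i\in\hat F^\times,
\]
with rational $\beta_i\in S(\hat F)$, where $[y]\beta(b)=\beta(y^{-1}b)$. We may assume $\beta_i(0)=0$. To see this, choose $y$ with $\chi(y)=-1$, write $\beta=\frac12([y]+1)\beta+\frac12(1-[y])\beta$, and expand the second summand. Averaging over $\hat\OO_F^\times$, we may also assume that this group acts on the $\beta_i$ through $\chi$. Put $\tilde\beta_i(a,b)=1_{\hat\OO_F}(a)\beta_i(b)$ and
\[
\phi_\mu^\circ=\sum_\fa\chi(y_\fa)\,P\,[y_\fa]\Big(\ph_\mu^\natural-\sum_i\big([y_i]-\chi(y_i)\big)\tilde\beta_i\Big).
\]
This function vanishes on the axes. Since $\TT_j$ is invariant under $F_+^\times$, the map $\phi\mapsto\sum_\fa\chi(y_\fa)\TT_j(\tau;P[y_\fa]\phi)$ is $(\hat F^\times,\chi)$-equivariant on the functions on which $\hat\OO_F^\times$ acts through $\chi$. So the added terms do not change the toric integral.
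\end{proof}

\subsection{Characters of order two}
Let $\nu$ have order two. The Hecke character $e\mapsto\nu(e/\bar e)$ of $E$ is nontrivial, invariant under conjugation, and trivial on $\A_F^\times$. So it has the form $\chi'\circ\norm_{E/F}$, with a quadratic character $\chi'\ne1,\chi$ which is unique up to multiplication by $\chi$. Exactly one of the two choices is trivial at $\sigma_j$. It defines the field $E'$ of the introduction.

\begin{proposition}\label{prop:field}
There are finitely many auxiliary planes $W'_c$ with algebra $E'$, a group $U$ as in Section \ref{sect:planes}, and $\SL_2(\Z)$-equivariant linear maps $S_L\to S(\hat W'_c)^U$, $\ph_\mu\mapsto\phi_\mu^c$, such that the $\phi_\mu^c$ are rational, $\phi_\mu^c(0)=0$, and
\begin{equation}\label{eq:match}
r_{j,\nu}(t,\ph_\mu)=\sum_cr'(t,\phi_\mu^c)\qquad\text{for all }t\in F_j .
\end{equation}
Equivalently, $\theta_{j,\nu}(\tau;\ph_\mu)=\sum_c\TT_j(\tau;\phi_\mu^c)$.
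\end{proposition}

\begin{proof}
We use two classical facts on dihedral representations \cite{ST}, \cite{JL}, \cite{LL}. Let $E''/F$ be a quadratic extension. First, let $\Omega$ be a Hecke character of $E''$ which differs from its conjugate, and let $\pi(\Omega)$ be the associated cuspidal representation of $\GL_2(\A_F)$. Then the restrictions to $\SL_2(\A_F)$ of the forms in $\pi(\Omega)$ span the same space as the theta lifts, from the planes $(E'',\varrho\norm_{E''/F})$ with $\varrho\in F^\times$, of the restriction of $\Omega$ to the norm one torus. Second, a cuspidal representation which is invariant under twisting by $\chi_{E''/F}$ is of the form $\pi(\Omega)$.

Extend $\nu$ to a unitary Hecke character $\Omega$ of $E$. Its conjugate is $\Omega\cdot(\chi'\circ\norm_{E/F})$. So $\pi(\Omega)$ is cuspidal and invariant under twisting by $\chi'$, and therefore $\pi(\Omega)=\pi(\Omega')$ for a Hecke character $\Omega'$ of $E'$. Let $\nu'$ be the restriction of $\Omega'$ to the norm one torus $T'$. At each real place, $\pi(\Omega)$ is a twist of the principal series for the pair $(1,\sgn)$. Hence $\nu'$ is the sign character at the places in $I$, and it is trivial at the other real places.

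It follows that the theta lift of $\nu$ which defines $\theta_{j,\nu}(\tau;\ph_\mu)$ is a finite sum of theta lifts of $\nu'$ from planes $(E',\varrho_c\norm_{E'/F})$. The archimedean Schwartz functions may be taken to be polynomials times Gaussians, of weight $-1$ at $\sigma_j$ and of weight $1$ elsewhere.

At a place outside $I$, only rotation invariant functions contribute. One of weight $1$ exists only if the plane is positive definite, and then it is a multiple of the Gaussian. At a place in $I$, we may work modulo the image of the Lie algebra of $T'$. The functions of weight $\pm1$ are spanned by the Hermite functions $H_{k,l}$ in the variables $b+a$ and $b-a$ with $k-l=\pm1$. A generator of the Lie algebra maps $H_{k,l}$ to a nonzero multiple of $H_{k+1,l+1}$ plus a multiple of $H_{k-1,l-1}$. So we may use $(b\pm a)e^{-\pi(a^2+b^2)}$, and these are the Schwartz functions underlying \eqref{eq:rankone}.

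Choose a small compact open subgroup $K'\subset T'(\hat F)$ which fixes the finite Schwartz functions and lies in the kernel of $\nu'$. Let $T'^0_\infty$ be the identity component of $T'(F\otimes\R)$, and put $U=T'(F)\cap T'^0_\infty K'$. We break up the theta integral according to the finite group $T'(F)\bs T'(\A_F)/T'^0_\infty K'$, with representatives $h\in T'(\hat F)$. This gives $\theta_{j,\nu}(\tau;\ph_\mu)=\sum_c\TT_j(\tau;\phi_\mu^c)$, where each $\phi_\mu^c$ has the form $\sum_h\nu'(h)\,\phi(h^{-1}\,\cdot)$. Since $\nu'\ne1$, these functions and all their $\SL_2(\Z)$-translates vanish at $0$.

Both $\theta_{j,\nu}$ and $\TT_j$ have weight $d-1$. So we can make the maps $\ph_\mu\mapsto\phi_\mu^c$ equivariant by averaging over a finite quotient of $\SL_2(\Z)$. Finally, fix a support and a level for the $\phi_\mu^c$. The $U$-invariant equivariant solutions of \eqref{eq:match} which vanish at $0$ then form a nonempty affine space of finite dimension. By \eqref{eq:galois} it is stable under $\Aut(\C)$, so it has a rational point.
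\end{proof}

\section{\bf Linking numbers}\label{sect5}

Fix an auxiliary plane and a basis $(u_k)$ of $U$. Let $\Pi\subset A$ be the fundamental domain
\[
\Pi=\Big\{y^0\prod_ku_k^{2t_k}:\ 0\le t_k\le1\Big\},
\]
multiplied by $\R_+$ in the split case. We choose $y^0$ so that $\partial\Pi$ contains none of the countably many points $y(x)$. Then
\begin{equation}\label{eq:faces}
\partial\Pi=\sum_k(u_k-1)B_k,
\end{equation}
where $B_k$ is the face $t_k=0$, suitably oriented. Each $B_k$ is a cycle modulo $U$.

\begin{lemma}\label{lem:bound}
Let $H$ be a connected noncompact simple Lie group with finite center, let $\Gamma\subset H$ be a lattice, and let $0<i<\operatorname{rank}_\R H$. Let $B$ be an $i$-chain in a maximal flat of the symmetric space which is a cycle modulo $\Gamma$. Then $B$ is a boundary modulo $\Gamma$.
\end{lemma}

\begin{proof}
The restriction map $H^i_{\mathrm{ct}}(H,\C)\to H^i(\Gamma,\C)$ is an isomorphism for $i<\operatorname{rank}_\R H$. This is proved in \cite{BS}; for congruence groups see also \cite[Theorem 1.8]{LS}. So every cohomology class of degree $i$ is represented by an $H$-invariant form, and it suffices to show that such a form vanishes on a maximal flat.

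Its restriction to the flat is a constant form $\varpi$ which is invariant under the Weyl group. Let $w$ be a reflection with coroot $\lambda$. Then $w$ acts on $\iota_\lambda\varpi$ by $-1$. It also acts trivially, because $\iota_\lambda\varpi$ is pulled back from the quotient by $\R\lambda$. So $\iota_\lambda\varpi=0$. The coroots span the flat and $i>0$, hence $\varpi=0$.
\end{proof}

Suppose that we are given a countable $\Gamma$-stable family of submanifolds of codimension $i+1$ which avoid $B$. Then the bounding chain can be taken transverse to all of them. Indeed, the simplices which are transverse to the family, together with all their faces, span a $\Gamma$-stable subcomplex with the same homology. The stabilizers are finite and the coefficients are rational, so this remains true for the $\Gamma$-coinvariants.

Let $\mathcal S$ be a finite dimensional $\SL_2(\Z)$-stable space of $U$-invariant Schwartz functions on $\hat W'$. We assume that they are admissible in the split case, and that they vanish at $0$ in the field case. Call a pair $(m,\phi)\in\Q\times\mathcal S$ \emph{regular} if we are in the field case, or $m\neq0$, or $\phi$ vanishes on the axes.

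\begin{proposition}\label{prop:link}
For each $k$ there is a smooth family $\JJ_k(\tau;\phi)$ of weight $d+1$ on $\mathcal S$ such that
\[
\low\JJ_k(\tau;\phi)=\int_{B_k}\Xi(\tau;\phi).
\]
It is $O(v^C)$ in the split case and $O(e^{Cv})$ in the field case. If $(m,\phi)$ is regular, the coefficient of $q^m$ in $\JJ_k(\tau;\phi)$ tends to a limit $\ell_k(m,\phi)$ as $v\to\infty$. This limit is given by one of the finite sums \eqref{eq:lk-split}, \eqref{eq:lk-field} and \eqref{eq:lk-surface}, and it is rational if $\phi$ is. It vanishes for $m<0$ in the split case, and for $m\le-\frac1{12}$ in the field case.
\end{proposition}

\begin{proof}
\emph{The split case with $d\ge2$.} Let $\Gamma$ be the subgroup of $\SL_\Z(\OO_F)\cong\SL_n(\Z)$ which fixes every element of $\mathcal S$. It has finite index and contains $U$. The face $B_k$ is the cone over a $(d-1)$-chain in a maximal flat of $\PP^1$, and $\SL_n(\R)$ has rank $d$. By Lemma \ref{lem:bound} there is a conical $n$-chain $C_k$, transverse to all $D_x$ with $Q(x)>0$, such that $\partial C_k\equiv B_k$ modulo $\Gamma$. Put $\JJ_k=\int_{C_k}\Theta$. The assertions follow from (a), the $\Gamma$-invariance of $\Xi$, and Lemmas \ref{lem:decay} and \ref{lem:limit}, with
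\begin{equation}\label{eq:lk-split}
\ell_k(m,\phi)=\sum_{\tr(ab)=m}\phi(a,b)\,(C_k\cdot D_{(a,b)}).
\end{equation}
The split case with $d=1$ is treated in Section \ref{sect7}.

\emph{The field case.} Lemma \ref{lem:bound} does not apply to $V'$ if $r=1$ or if the signature is $(2,2)$. We therefore add a plane and divide by its theta function, in the spirit of the embedding trick of \cite{Bo}. This works uniformly in all signatures.

Let $V_3=\Q(\sqrt3)$ with the form $\norm(x)/12$, and let $\epsilon=2+\sqrt3$. Let $\phi_3$ be the function on $\Z[\sqrt3]/2\sqrt3\,\Z[\sqrt3]$ with value $\pm\frac14$ at $\pm1$ and at $\pm\epsilon$, and with value $0$ elsewhere. It is invariant under $\epsilon^2$. Let $B'\subset\R_+$ be a fundamental interval for $\epsilon^2$. By an identity of Hecke \cite{He}, $\phi_3$ spans an $\SL_2(\Z)$-stable line, and
\[
\int_{B'}\Theta(\tau;\phi_3)=\eta(\tau)^2 .
\]
To check this, note that each of the other eight cosets is fixed by $-1$ or by $-\epsilon$, so that its theta integral vanishes by \eqref{eq:rankone-int}. The kernel of the theta integral is therefore the orthogonal complement of $\phi_3$, and this makes the line stable. The integral is then a holomorphic form $q^{1/12}+\cdots$ of weight one for $\SL_2(\Z)$ with a character, so it is $\eta^2$.

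The space $V''=V'\oplus V_3$ has signature $(2n-r+1,r+1)$ and dimension at least $6$. So $H=\SO(V'')(\R)^0$ is simple of rank $r+1$. Let $\Gamma\subset H$ be the arithmetic group which preserves $\OO_{E'}\oplus\Z[\sqrt3]$ and fixes all $\phi\otimes\phi_3$ with $\phi\in\mathcal S$. It contains $U\times\langle\epsilon^2\rangle$. The $r$-chain $B_k\times B'$ lies in the maximal flat $A\times\R_+$ and is a cycle modulo $\Gamma$. A vector $x$ in the support of $\phi\otimes\phi_3$ has a nonzero component in $V'$, so $D_x$ avoids $B_k\times B'$ by the choice of $y^0$. By Lemma \ref{lem:bound} there is a chain $C_k$, transverse to these $D_x$, with $\partial C_k\equiv B_k\times B'$ modulo $\Gamma$. Put
\[
\JJ_k(\tau;\phi)=\eta(\tau)^{-2}\int_{C_k}\Theta(\tau;\phi\otimes\phi_3).
\]
This family has weight $n$. By (c) we have $\int_{B_k\times B'}\Xi(\tau;\phi\otimes\phi_3)=\eta^2\int_{B_k}\Xi(\tau;\phi)$, which gives the differential equation. The integral over $C_k$ is $O(v^C)$. So only finitely many terms of the expansion of $\eta^{-2}$ affect the limit of a given coefficient, and Lemma \ref{lem:limit} gives
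\begin{equation}\label{eq:lk-field}
\sum_m\ell_k(m,\phi)\,q^m=\eta(\tau)^{-2}\sum_{\substack{x\in V''\\Q(x)>0}}(\phi\otimes\phi_3)(x)\,(C_k\cdot D_x)\,q^{Q(x)} .
\end{equation}
\end{proof}

\begin{remark}
The intersection numbers in \eqref{eq:lk-split} are elementary for simplicial cones. Suppose that the cone spanned by $h_0,\dots,h_d\in\PP$ has boundary disjoint from $D_{(a,b)}$. Its intersection number with $D_{(a,b)}$ is $\sgn\det(h_0b,\dots,h_db)$ if $a$ is a positive combination of the $h_ib$, and $0$ otherwise. Changing $C_k$ by a cycle changes $\JJ_k$ by a function which is holomorphic in $\tau$.
\end{remark}

\section{\bf The main formula}\label{sect6}

We keep the notation of Section \ref{sect5}. For $j\in I$, $\phi\in\mathcal S$ and $N\in\Q_{>0}$, define
\begin{equation}\label{eq:G}
G_j(\tau;\phi,N)=2\sum_k\log\sigma_j(u_k)\,\JJ_k(\tau;\phi)-\int_\Pi\log(N^{2/n}y_j)\,\Theta(\tau;\phi).
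\end{equation}
If $\phi$ is rational and $(m,\phi)$ is regular, define
\begin{equation}\label{eq:alpha}
\alpha(m;\phi,N)=\prod_ku_k^{2\ell_k(m,\phi)}\prod_{\substack{\tr Q'(x)=m\\y(x)\in\Pi}}\big(N^{2/n}\,x/x'\big)^{-\eps(x)\phi(x)} .
\end{equation}
This finite product lies in $F^\times\otimes\Q$ in the split case and in $E'^\times\otimes\Q$ in the field case. It does not depend on $j$.

\begin{proposition}\label{prop:main}
The family $G_j(\tau;\phi,N)$ has weight $d+1$, and
\[
\low G_j(\tau;\phi,N)=\TT_j(\tau;\phi).
\]
It is $O(v^C)$ in the split case and $O(e^{Cv})$ in the field case. If $\phi$ is rational and $(m,\phi)$ is regular, then its coefficient of $q^m$ tends to $\log|\sigma_j\alpha(m;\phi,N)|$ as $v\to\infty$.
\end{proposition}

\begin{proof}
Put $\ell(y)=\log(N^{2/n}y_j)$. Under the action of $u_k$, the function $\ell$ increases by $2\log\sigma_j(u_k)$, while $\Xi$ is invariant. So Stokes' theorem and \eqref{eq:faces} give
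\[
\low\int_\Pi\ell\,\Theta=\int_\Pi\ell\,d\,\Xi=\int_{\partial\Pi}\ell\,\Xi-\int_\Pi d\ell\wedge\Xi
=2\sum_k\log\sigma_j(u_k)\int_{B_k}\Xi-\TT_j .
\]
By Proposition \ref{prop:link}, the sum over the faces cancels in $\low G_j$. The remaining assertions follow from Proposition \ref{prop:link} and Lemmas \ref{lem:decay} and \ref{lem:limit}. Here we use that $\Pi\cdot D_x=\eps(x)$ and $y_j(x)=|\sigma_j(x/x')|$ when $y(x)\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1.1}]
Use the split plane. Let $\mathcal S$ be spanned by the $\SL_2(\Z)$-translates of the $\phi_\mu^\fa$ and of the $\phi_\mu^\circ$. Put
\begin{equation}\label{eq:Gj}
G_j(\tau;\ph_\mu)=\sum_\fa G_j(\tau;\phi_\mu^\fa,\norm(\fa)).
\end{equation}
By Propositions \ref{prop:split} and \ref{prop:main}, this family on $S_L$ satisfies the hypotheses of Lemma \ref{lem:stokes} for $\nu=1$. Let $b_j(m,\mu)$ be the limits defined there. They vanish for $m<0$. For $m>0$ they equal $\log|\sigma_j\alpha(m,\mu)|$, where $\alpha(m,\mu)=\prod_\fa\alpha(m;\phi_\mu^\fa,\norm(\fa))$. This is \eqref{eq:alpha-intro}, with $\ell_k(m,\mu)=\sum_\fa\ell_k(m,\phi_\mu^\fa)$. We put $\kappa_j=b_j(0,0)$.

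Let $\mu\ne0$. By Lemma \ref{lem:axes}, the difference $G_j(\tau;\ph_\mu)-G_j(\tau;\phi_\mu^\circ,1)$ is holomorphic. It has weight $d+1$ for a principal congruence subgroup $\Gamma(M)$ which is independent of $j$, and it has moderate growth at all cusps. So it lies in $M_{d+1}(\Gamma(M))$. This space has a basis with rational Fourier coefficients and contains no nonzero constant. Hence there are rational numbers $r_m$, $m>0$, almost all zero, such that the coefficients of each of its elements satisfy $b(0)=\sum_{m>0}r_mb(m)$. All pairs $(m,\phi_\mu^\circ)$ are regular. We conclude that $b_j(0,\mu)=\log|\sigma_j\alpha(0,\mu)|$, where
\begin{equation}\label{eq:alpha0}
\alpha(0,\mu)=\alpha(0;\phi_\mu^\circ,1)\prod_{m>0}\Big(\frac{\alpha(m,\mu)}{\alpha(m;\phi_\mu^\circ,1)}\Big)^{r_m}.
\end{equation}

For $\mathbf s=(s_0,\dots,s_d)\in\C^n$ put $s_*=(s_0+\dots+s_d)/n$, and define a family of weight $d+1$ on $S_L$ by
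\[
\mathcal G(\tau,\mathbf s;\ph_\mu)=2\sum_\fa\norm(\fa)^{s_*}\Big(\sum_k\Big(\prod_i\sigma_i(u_k)^{s_i}-1\Big)\JJ_k(\tau;\phi_\mu^\fa)-\int_\Pi\prod_iy_i^{s_i/2}\ \Theta(\tau;\phi_\mu^\fa)\Big).
\]
By Lemma \ref{lem:decay}, it is entire in $\mathbf s$, and it has moderate growth in $v$, locally uniformly in $\mathbf s$. So
\begin{equation}\label{eq:Lmulti}
\LL(s_0,\dots,s_d;g)=\langle\mathcal G(\cdot,\mathbf s),g\rangle_\Pet
\end{equation}
is entire. The partial derivative of $\mathcal G$ with respect to $s_j$ at the origin is \eqref{eq:Gj}. Now (1) follows from Lemma \ref{lem:stokes}.

On the diagonal $s_0=\dots=s_d=s$ the terms $\JJ_k$ drop out, since $\norm(u_k)=1$. So \eqref{eq:eis1} gives $\mathcal G=c(s)E(\tau,s,\ph_\mu,\mathbf 1)$ there. The function $\LL(s,g,L)$ is by definition the Petersson product of $g$ with $\Lambda(s+1,\chi)E(\tau,s,\cdot\,,\mathbf 1)$. This proves the first part of (2). Differentiating at $s=0$ and using \eqref{eq:SW}, we get $\sum_jG_j=E'(\tau,0,\cdot\,,\mathbf 1)$. Hence $\sum_jb_j(m,\mu)=a(m,\mu)/\Lambda(0,\chi)$, and the partial derivatives add up to $\LL'(0,g,L)/\Lambda(0,\chi)$. This proves the second part.
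\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1.2}]
Apply the construction to each of the planes $W'_c$ of Proposition \ref{prop:field}, with $\mathcal S$ spanned by the $\phi_\mu^c$, and put
\begin{equation}\label{eq:twisted}
G_{j,\nu}(\tau;\ph_\mu)=\sum_cG_j(\tau;\phi_\mu^c,1),\qquad\alpha_{j,\nu}(m,\mu)=\prod_c\alpha(m;\phi_\mu^c,1).
\end{equation}
By Propositions \ref{prop:field} and \ref{prop:main}, we have $\low G_{j,\nu}=\theta_{j,\nu}$. For every $m$, the coefficient of $q^m$ tends to $\log|\sigma_j\alpha_{j,\nu}(m,\mu)|$, and this is zero for $m\le-\frac1{12}$. Now apply Lemma \ref{lem:stokes}.
\end{proof}

\section{\bf Shimura surfaces}\label{sect7}

Let $d=1$. This case includes the Hilbert modular surfaces. It remains to prove Proposition \ref{prop:link} for the split plane. Here $\PP^1$ is the upper half plane, and $B_1$ is the ray over a point. A point does not bound, so we join it to a cusp.

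Choose a basis of $F$ over $\Q$. Let $a^{(1)},a^{(2)}$ be the coordinates of $a$ in this basis, and $b^{(1)},b^{(2)}$ those of $b$ in the dual basis. This splits $V'$ into two rational hyperbolic planes and defines a flat $A'=\{(w_1,w_2)\}\cong\R_+^2$ in $\PP$. Fix an irrational $\rho>0$, and let $C''\subset A'$ be the wedge $w_1\ge\rho w_2$, oriented as in (c). Choose a conical chain $C'$ and a sign so that $C_1=C'\pm C''$ has boundary $B_1$, and put $\JJ_1=\int_{C_1}\Theta$.

First consider the wedge. Write $\phi$ as a finite sum of products $\beta_1\otimes\beta_2$, with $\beta_i\in S(\hat\Q^2)$. On $A'$, the forms $\Theta$ and $\Xi$ are then sums of products of the theta series of the two planes. These series decay rapidly at $0$ and $\infty$. This follows as in Lemma \ref{lem:decay}, where now the zero frequency vanishes because the functions \eqref{eq:rankone} are odd. So $\JJ_1$ converges and has weight $2$, and Stokes' theorem gives $\low\JJ_1=\int_{B_1}\Xi$.

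For $\beta\in S(\hat\Q^2)$ define signed measures on $[0,\infty]$ by
\[
\Delta_m(\beta)=\sum_{ab=m}\sgn(b)\,\beta(a,b)\,\delta_{a/b}\quad(m>0),\qquad
\Delta_0(\beta)=\zeta(\beta(\cdot,0))\,\delta_\infty+\zeta(\beta(0,\cdot))\,\delta_0 .
\]
Here $\zeta(\beta')$ is the value at $s=0$ of $\frac12\sum_{a\ne0}\sgn(a)\beta'(a)|a|^{-s}$. If $\beta'$ is the characteristic function of $x+M\hat\Z$, this value is $\frac12-\frac xM$ for $0<x<M$, and it is $0$ for $x=0$.

The coefficient of $q^m$ in $\Theta(\tau;\beta)$ is a one-form on $\R_+$. By \eqref{eq:rankone} and \eqref{eq:rankone-int}, it behaves as follows when $v\to\infty$. For $m>0$, its total variation is bounded by a polynomial in $m$, and it concentrates at finitely many points, with limit $\Delta_m(\beta)$. For $m<0$, its total variation is $O(e^{-|m|v})$. For $m=0$, it is the sum of two fixed integrable forms, translated by $v$ and by $v^{-1}$, whose masses are $\zeta(\beta(\cdot,0))$ and $\zeta(\beta(0,\cdot))$. It follows that $\int_{C''}\Theta$ is bounded as $v\to\infty$, and that for $m\ne0$ its coefficient of $q^m$ tends to
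\[
\ell''(m,\phi)=\sum_{\beta_1\otimes\beta_2}\ \sum_{\substack{m_1+m_2=m\\m_1,m_2\ge0}}\big(\Delta_{m_1}(\beta_1)\times\Delta_{m_2}(\beta_2)\big)\big(\{w_1\ge\rho w_2\}\big).
\]
Indeed, since $\rho$ is irrational, no mass accumulates on the edge of the wedge. For $m=0$ there are also terms which concentrate at the corners $(0,0)$ and $(\infty,\infty)$. They come from the axes of $F^2$. So they cancel if $\phi$ vanishes on the axes, and then the formula holds for $m=0$ as well.

Now consider $C'$. Let $Q(x)>0$. Since $\rho$ is irrational, $D_x$ can meet the ray $w_1=\rho w_2$ only if one of the two components of $x$ is zero. In that case, let $\gamma$ act by $-1$ on the plane of this component and by $1$ on the other plane. Then $\gamma$ fixes $x$, fixes $A'$ pointwise, and changes the sign of $\pKM(x)$. Hence $\int_{C'}\pKM(\sqrt vx)$ is half the integral over $C'-\gamma C'$, and the boundary of this chain avoids $D_x$. So the proof of Lemma \ref{lem:limit} applies to $C'$, if we read $C'\cdot D_x$ as $\frac12(C'-\gamma C')\cdot D_x$ for these $x$. With the same sign as in $C_1$, we obtain
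\begin{equation}\label{eq:lk-surface}
\ell_1(m,\phi)=\sum_{\tr(ab)=m}\phi(a,b)\,(C'\cdot D_{(a,b)})\pm\ell''(m,\phi).
\end{equation}
This completes the proof of Proposition \ref{prop:link}, and with it the proof of Theorem \ref{theo1.1} for $d=1$.

\begin{remark}\label{rem:sharp}
Let $J$ be the modular invariant. For $L=M_2(\Z)$ and $f=J-744$, the Borcherds lift $\Psi$ is a power of $J(z_1)-J(z_2)$. The point $(z_1,z_2)=(\frac{1+\sqrt{-23}}2,i)$ is a big CM point with $F=\Q(\sqrt{23})$. By Theorems \ref{theo1.1} and \ref{theo1.2}, some power of the geometric mean of $|\Psi|$ over its genus lies in a field whose degree is a power of $2$. On the other hand, $J(z_1)-1728$ is a real cubic irrationality, and its absolute value exceeds that of its two conjugates. So none of its nonzero powers lies in such a field. A formula for the values at individual points must therefore involve fields beyond the quadratic extensions of $F$.
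\end{remark}

\end{document}
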